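\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,graphicx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ind}{\mathrel{\raisebox{0.2ex}{\ooalign{\hidewidth$\vert$\hidewidth\cr\raisebox{-0.9ex}{$\smile$}}}}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\indF}{\ind^{\mathcal{F}}_{M}}
\newcommand{\indS}{\ind^{\mathcal{S}}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\cat}{{}^{\frown}}

\title{Relative Kim-Independence along Chains of Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
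Mutchnik proved that, for a stationary independence relation satisfying his generalized freedom axiom, the relative Kim's lemma is equivalent to symmetry of relative Kim-independence. He also proved that when these conditions hold, the theory is either $\NSOP_1$ or $\SOP_3$, and either simple or $\TP_2$.

We give a short, self-contained proof under the same hypotheses. Both directions of the equivalence follow from one lemma about the union of an elementary chain, with no trees and no Skolem functions. The witness to $\SOP_3$ comes from a single induction, without the weak independence theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kaplan and Ramsey \cite{KR}, building on Chernikov and Ramsey \cite{CR}, characterized the $\NSOP_1$ theories both by a version of Kim's lemma and by symmetry of Kim-independence. Many theories outside this class, such as Conant's free amalgamation examples \cite{Co}, carry a stationary independence relation. One can ask how much of the $\NSOP_1$ picture survives if dividing is tested only along the Morley sequences of that relation. Mutchnik's answer is the following theorem, whose terms are defined in Sections 2 and 3.

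\begin{theorem}[{\cite[Theorem 3.12, Corollaries 3.21 and 3.26]{Mu}}]\label{main}
Let $\ind$ be a relation over models with invariance, monotonicity, full existence and full stationarity, satisfying the generalized freedom axiom. Then $\ind$ satisfies the relative Kim's lemma if and only if $\ind$-Kim-independence is symmetric. In that case $\ind$-Kim-independence is Conant-independence, and $T$ is either $\NSOP_1$ or $\SOP_3$, and either simple or $\TP_2$.
\end{theorem}

In \cite{Mu}, each direction of the equivalence has its own tree construction. The tree is stretched by compactness, an array is extracted from it in a Skolemization, and the array is reindexed by a dense order to produce a new base model. Miguel-G\'omez \cite{MG} later proved an abstract equivalence between symmetry and a different witnessing property, assuming left transitivity and a compatibility condition, and used this framework to recover one direction of Mutchnik's equivalence.

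For the $\NSOP_1$--$\SOP_3$ dichotomy, \cite{Mu} appeals to the weak independence theorem and the final construction of \cite{Mu2}. The dichotomy is now known for every theory, since $\SOP_1=\SOP_2$ by \cite{Mu2} and $\SOP_2=\SOP_3$ by Chernikov \cite{Ch}. That route is longer still: it passes through the same arguments of \cite{Mu2}, and also needs canonical coheirs and treetop indiscernibles. We neither use nor reprove these two general theorems. Our background tools are compactness, Ramsey's theorem and the basic properties of invariant types.

In Section 2 we collect the routine facts about consistency along Morley sequences. In Section 3 we prove the equivalence. The main simplification is in the proof of symmetry. Given $a$ independent from $b$, we build a chain of models containing more and more copies of $a$, and keep \emph{each whole model} independent from $b$. This induction hypothesis makes the tree unnecessary. The union of the chain is then the new base model. Changing the base in order to obtain a coheir is an idea from \cite[Proposition 5.6]{CR} and \cite[Proposition 3.14]{KR}. The use of a chain is close to Simon's proof of local character in \cite{KRS}, and to the derivations of witnessing or symmetry from local character and transitivity in \cite{Ad}, \cite{KR2} and \cite{MG}.

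In Section 4 we prove the two dichotomies, under the weaker hypotheses of \cite[Theorems 3.24 and 3.25]{Mu}. The pattern giving $\SOP_3$ is the one used in \cite{Co} and \cite{Mu2}, and taking coordinates from two consecutive terms of a Morley sequence is a device from \cite[Proposition 6.10]{KR}. The simplification here is that each stage needs only realizations of two coheirs and one use of the chain condition. The array giving $\TP_2$ is Mutchnik's, following Conant.

Section 5 is not needed for Theorem \ref{main}. It records how the same tools give the separate result of \cite{Mu} that symmetry of Conant-independence implies $\NSOP_4$. The original proof of that result is already short, and we keep its argument.

\section{Preliminaries}

We work in a monster model $\mathbb{M}$ of a complete theory $T$. Models $M,N$ and tuples are small, tuples may be infinite, and sets are identified with enumerations. Formulas may have parameters from the base model.

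Let $q$ be a global $M$-invariant type and let $A\supseteq M$. A \emph{Morley sequence in $q$ over $A$} is a sequence $(b_i)_{i<\omega}$ with $b_i\models q|_{Ab_{<i}}$. It is $A$-indiscernible, and its type over $A$ depends only on $q$. Its consecutive blocks of length $n$ form a Morley sequence in the invariant type $q^{\otimes n}$. A \emph{coheir} over $M$ is a global type finitely satisfiable in $M$; coheirs are $M$-invariant.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$. For tuples $u_i$, let $\lim u_i$ be the global type consisting of the formulas that hold of $u_i$ for $\mathcal U$-many $i$. The next fact is immediate.

\begin{fact}\label{limits}
Let $N$ be the union of a chain $N_0\prec N_1\prec\cdots$, and let $u_i,v_i$ be tuples from $N$. Then $\lim u_i$ is a coheir over $N$. If $u_i\equiv_{N_i}v_i$ for all $i$, then $\lim u_i$ and $\lim v_i$ have the same restriction to $N$.
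\end{fact}

\begin{definition}
A partial type $\pi(x,y)$ over $M$ is \emph{consistent along} an $M$-invariant type $q(y)$ if $\bigcup_i\pi(x,b_i)$ is consistent, where $(b_i)$ is a Morley sequence in $q$ over $M$. The type $q$ is \emph{least} (in the Kim-dividing order) if every formula consistent along some $M$-invariant extension of $q|_M$ is consistent along $q$.

A formula $\varphi(x,b)$ \emph{Conant-divides} over $M$ if $\varphi(x,y)$ is consistent along no $M$-invariant extension of $\tp(b/M)$. We say $a$ is \emph{Conant-independent} from $b$ over $M$ if no formula of $\tp(a/Mb)$ implies a finite disjunction of formulas that Conant-divide over $M$.
\end{definition}

By compactness, consistency of a type along $q$ can be checked one formula at a time.

By Ramsey's theorem and compactness, from a sequence $I$ and a set $A\supseteq M$ we can \emph{extract} an $A$-indiscernible sequence, satisfying every formula over $A$ that holds of all increasing tuples from $I$. If $I$ is Morley in $q$ over $M$, so is the extracted sequence. Extraction and an automorphism give the following.

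\begin{fact}\label{indisc}
Let $q\supseteq\tp(b/M)$ be $M$-invariant. Then $\tp(ab/M)$ is consistent along $q$ if and only if some Morley sequence in $q$ over $M$ starting with $b$ is $Ma$-indiscernible.
\end{fact}

The next definition lets us treat several kinds of invariant types at once.

\begin{definition}
A \emph{family} over $M$ is a nonempty class $\F$ of global $M$-invariant types, taken up to renaming variables, such that:
\begin{enumerate}[(a)]
\item $\F$ is closed under restriction to subtuples of variables;
\item if $q(y)\in\F$ and $q|_M\subseteq r(y,z)\in S(M)$, then some member of $\F$ contains $q\cup r$.
\end{enumerate}
Taking $y$ empty shows that every type over $M$ extends to a member. Write $a\indF b$ if $\tp(ab/M)$ is consistent along some member extending $\tp(b/M)$. A formula $\psi(x,c)$ \emph{$\F$-divides} if $\psi$ is consistent along no member extending $\tp(c/M)$. We call $\F$ \emph{least} if all its members are least.
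\end{definition}

The relation $a\indF b$ depends only on $\tp(ab/M)$ and passes to subtuples on both sides.

\begin{example}\label{families}
(1) The coheirs over $M$ form a family; condition (b) is the usual left extension property.

(2) The \emph{strong witnessing property} of \cite{Mu} asks, for each $M$, for a global type $\mathbb P$ extending $\tp(\mathbb M/M)$ whose restriction $\mathbb P_b$ to the variables of any small tuple $b$ is $M$-invariant and least. The types $\mathbb P_b$ then form a least family. For (b), given $\mathbb P_b$ and $r$, choose $c$ with $bc\models r$ and take $\mathbb P_{bc}$.
\end{example}

The next two lemmas are standard; compare \cite[Section 3]{KR} and \cite[Section 3]{Mu}.

\begin{lemma}\label{basic}
Let $\F$ be a family over $M$, and suppose $a\indF b$.
\begin{enumerate}
\item For every $c$ there is $c'\equiv_{Mb}c$ with $a\indF bc'$.
\item If $p$ is $M$-invariant and $e\models p|_{Mab}$, then $ae\indF b$. Here $a$ may be empty, in which case $a\indF b$ is automatic.
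\item No formula of $\tp(a/Mb)$ implies a finite disjunction of $\F$-dividing formulas. In particular, $a$ is Conant-independent from $b$ over $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q\in\F$ witness $a\indF b$.

(1) Extend $q\cup\tp(bc/M)$ to a member of $\F$, and let $(b_ic_i)$ be Morley in that member. Choose $a'$ with $a'b_i\equiv_M ab$ for all $i$. By extraction we may assume the sequence is $Ma'$-indiscernible, so $a'\indF b_0c_0$. Move $a'b_0$ to $ab$ by an automorphism over $M$.

(2) Take $(b_i)$ Morley in $q$ with $ab_i\equiv_M ab$, and let $e'$ realize $p$ over $Ma$ and all the $b_i$. By invariance, $ae'b_i\equiv_M aeb$ for all $i$.

(3) Suppose a formula of $\tp(a/Mb)$ implies $\bigvee_{k<n}\psi_k(x,c_k)$. By (1), after conjugating over $Mb$, we may assume $a\indF c_0\ldots c_{n-1}$. Then $a$ satisfies some $\psi_k(x,c_k)$, and this formula does not $\F$-divide.
\end{proof}

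\begin{lemma}\label{least}
Let $\F$ be a least family over $M$.
\begin{enumerate}
\item The relation $\indF$ is Conant-independence over $M$. If $a\indF b$, then $\tp(ab/M)$ is consistent along every member of $\F$ extending $\tp(b/M)$.
\item (Chain condition.) If $I$ is Morley over $M$ in an $M$-invariant type $q$ and is $Ma$-indiscernible, then $a\indF I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $a$ is Conant-independent from $b$, and let $s\in\F$ extend $\tp(b/M)$. Each formula of $\tp(ab/M)$ is consistent along some invariant extension of the type of the subtuple of $b$ it mentions. The corresponding restriction of $s$ is least, so the formula is consistent along $s$. Now use Lemma \ref{basic}(3).

(2) Let $s\in\F$ extend $\tp(I/M)$. A formula of $\tp(aI/M)$ mentions only the first $n$ terms of $I$, for some $n$. The blocks of $I$ of length $n$ show that it is consistent along $q^{\otimes n}$. Hence it is consistent along $s$, as in (1).
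\end{proof}

We finish by recalling the dividing lines. The theory $T$ has $\SOP_1$ if there are $\varphi(x,y)$ and $(b_\eta)_{\eta\in2^{<\omega}}$ such that the formulas $\varphi(x,b_\eta)$ are consistent on each branch, while $\varphi(x,b_{\eta\cat1})\wedge\varphi(x,b_\nu)$ is inconsistent whenever $\nu$ extends $\eta\cat0$. For $n\geq3$, it has $\SOP_n$ if some formula $R$ has an infinite chain ($R(a_i,a_j)$ for $i<j<\omega$) but no $n$-cycle.

The theory is \emph{not simple} if there are $\varphi$, $k$ and $(b_\eta)_{\eta\in\omega^{<\omega}}$ with $\varphi$ consistent on each branch and $k$-inconsistent on the children of each node. It has $\TP_2$ if there are $\varphi$, $k$ and $(b_{ij})_{i,j<\omega}$ with $\varphi$ being $k$-inconsistent on each row and consistent on each path $(b_{i,f(i)})_{i<\omega}$.

\section{Generalized freedom and symmetry}

In this section $\ind$ is an automorphism-invariant relation over models with the following properties.
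\begin{itemize}
\item \emph{Monotonicity:} $A\ind_MB$ passes to subsets of $A$ and of $B$.
\item \emph{Full existence:} for all $a,B,M$ there is $a'\equiv_Ma$ with $a'\ind_MB$.
\item \emph{Full stationarity:} if $a\equiv_Ma'$, $a\ind_MB$ and $a'\ind_MB$, then $a\equiv_{MB}a'$.
\end{itemize}
Thus each $p\in S(M)$ has a unique global extension $p^*$ such that the realizations of $p^*|_{MB}$ are exactly the $a\models p$ with $a\ind_MB$. This extension is $M$-invariant, and its Morley sequences over $M$ are called \emph{$\ind$-Morley sequences} over $M$. By monotonicity, $p\mapsto p^*$ commutes with restriction to subtuples. So the types $p^*$ form a family $\mathcal S_M$, whose relation we write as $\indS_M$.

In \cite{Mu}, $a$ is called \emph{$\ind$-Kim-independent} from $b$ over $M$ if no formula of $\tp(a/Mb)$ implies a finite disjunction of $\mathcal S_M$-dividing formulas. By Lemma \ref{basic}(3) and compactness, this is exactly $a\indS_Mb$. Using Fact \ref{indisc}, we can state the two axioms of \cite{Mu} as follows.

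\begin{definition}
The relation $\ind$ satisfies the \emph{relative Kim's lemma} if $\mathcal S_M$ is least for every $M$. It satisfies the \emph{generalized freedom axiom} if, whenever $M\prec N$ and $N\indS_Ma$, every $\ind$-Morley sequence over $N$ starting with $a$ is also $\ind$-Morley over $M$.
\end{definition}

Both the relative Kim's lemma and symmetry of $\indS$ can be checked on finite tuples, so allowing infinite tuples does not strengthen them.

\begin{lemma}\label{chain}
Assume the generalized freedom axiom, and either the relative Kim's lemma or symmetry of $\indS$. Let $p\in S(M)$ and $M=N_0\prec N_1\prec\cdots$. For each $i$, let $a_i\models p$ be a tuple from $N_{i+1}$ with $N_i\indS_Ma_i$. If $\varphi(x,y)$ is over $M$ and $\{\varphi(x,a_i):i<\omega\}$ is consistent, then $\varphi$ is consistent along $p^*$.
\end{lemma}

\begin{proof}
Let $b$ realize all the $\varphi(x,a_i)$. Put $N=\bigcup_iN_i$ and $q=\lim a_i$, a coheir over $N$, and let $a\models q|_{Nb}$. Then $a\models p$ and $\models\varphi(b,a)$.

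First, $N\indS_Ma$. Indeed, suppose $\models\psi(n,a)$, with $n$ a finite tuple from $N$ and $\psi$ over $M$. Then $\models\psi(n,a_i)$ for some $i$ so large that $n$ lies in $N_i$. Since $N_i\indS_Ma_i$, the formula $\psi$ is consistent along $p^*$.

Second, $b\indS_Na$. Under symmetry, this follows from $a\indS_Nb$, which is Lemma \ref{basic}(2). Under the relative Kim's lemma, it follows because a Morley sequence in $q$ over $Nb$ shows that $\tp(ba/N)$ is consistent along $q$.

By the second point, some $\ind$-Morley sequence over $N$ starting with $a$ consists of realizations of $\varphi(b,y)$. By the first point and generalized freedom, this sequence is $\ind$-Morley over $M$.
\end{proof}

\begin{theorem}\label{equiv}
Assume the generalized freedom axiom. Then $\ind$ satisfies the relative Kim's lemma if and only if $\indS$ is symmetric.
\end{theorem}

\begin{proof}
($\Leftarrow$) Let $\varphi$ be consistent along an $M$-invariant extension $q$ of $p\in S(M)$. Starting from $N_0=M$, choose $a_i\models q|_{N_i}$ and a model $N_{i+1}\supseteq N_ia_i$. The $a_i$ form a Morley sequence in $q$, so $\{\varphi(x,a_i):i<\omega\}$ is consistent. Lemma \ref{basic}(2) gives $a_i\indS_MN_i$, and symmetry gives $N_i\indS_Ma_i$. By Lemma \ref{chain}, $\varphi$ is consistent along $p^*$.

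($\Rightarrow$) Suppose $a\indS_Mb$. We build $M=N_0\prec N_1\prec\cdots$ and tuples $a_i$ from $N_{i+1}$ such that
\[
N_i\indS_Mb,\qquad N_i\indS_Ma_i,\qquad a_ib\equiv_Mab.
\]
This suffices: Lemma \ref{chain} then applies to every formula of $\tp(ba/M)$, and gives $b\indS_Ma$.

Trivially $N_0\indS_Mb$. Given $N_i\indS_Mb$, let $I=(b_j)_{j<\omega}$ be an $N_i$-indiscernible $\ind$-Morley sequence over $M$ starting with $b$. By the chain condition, $N_i\indS_MI$. Since $a\indS_Mb$, there is $a'$ with $a'b_j\equiv_Mab$ for all $j$. By Lemma \ref{basic}(1), after conjugating $a'$ over $MI$, we may also assume $N_i\indS_Ma'$.

Let $N'$ be any model containing $N_ia'$. Extract from $I$ an $N'$-indiscernible sequence, and call its first term $b'$. The extracted sequence is still $\ind$-Morley over $M$, so
\[
N'\indS_Mb',\qquad b'\equiv_{N_i}b,\qquad a'b'\equiv_Mab.
\]
Take an automorphism that fixes $N_i$ pointwise and sends $b'$ to $b$. The images of $a'$ and $N'$ are the required $a_i$ and $N_{i+1}$.
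\end{proof}

\section{Least types and the two dichotomies}

In this section $\kappa=(2^{|T|})^+$, and the models $N_i$ are chosen of size at most $|T|$. For a fixed $\varphi(x,y)$, we write $c\perp d$ for $\neg\exists x\,(\varphi(x,c)\wedge\varphi(x,d))$. The following form of $\SOP_1$ is due to Chernikov and Ramsey \cite[Proposition 5.6]{CR}; we include a proof.

\begin{lemma}\label{sop1}
Suppose $\varphi$ witnesses $\SOP_1$. Then there are a model $M$, a tuple $a$, and coheirs $p_0,p_1$ over $M$ with the same restriction $r\in S(M)$, such that $\varphi(a,y)\in p_0$, and $(c\perp y)\in p_1$ for every $c\models r$.
\end{lemma}

\begin{proof}
By compactness, index the witness by $2^{<\kappa}$. Start with the root $\eta_0$ and any $N_0$. Given $\eta_i$ and $N_i$, choose $\alpha<\beta<\kappa$ such that
\[
v_i=b_{\eta_i\cat0^\alpha\cat1}\quad\text{and}\quad u_i=b_{\eta_i\cat0^\beta\cat1}
\]
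have the same type over $N_i$. Put $\eta_{i+1}=\eta_i\cat0^\beta\cat1$ and take $N_{i+1}\supseteq N_iu_iv_i$.

Let $M=\bigcup_iN_i$, $p_0=\lim u_i$ and $p_1=\lim v_i$. By Fact \ref{limits}, these are coheirs with a common restriction $r$. The $u_i$ lie on one branch, so some $a$ realizes every $\varphi(x,u_i)$. Also $v_j\perp v_i$ for $j>i$, so every $c\models r$ satisfies $c\perp v_i$ for all $i$. Hence $(c\perp y)\in p_1$.
\end{proof}

\begin{theorem}\label{sop3}
Suppose there is a least family over every model, and Conant-independence is symmetric. Then $T$ is $\NSOP_1$ or $\SOP_3$.
\end{theorem}

\begin{proof}
Assume $\SOP_1$, and take $\varphi,M,a,p_0,p_1,r$ from Lemma \ref{sop1}. Let $\F$ be a least family over $M$, so that $\indF$ is symmetric by Lemma \ref{least}(1). Let $q\in\F$ extend $r$, and put $t=\tp(a/M)$. A Morley sequence in $p_0$ over $Ma$ shows that $t(x)\cup\{\varphi(x,y)\}$ is consistent along $p_0$. It is therefore consistent along $q$.

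We choose $a_n\models t$, $c_n\models r$ and $d_n\models q|_{Md_{<n}}$ such that $c_{\leq n}\indF d_{\leq n}$ and
\begin{equation}\label{pattern}
\models\varphi(a_n,d_i)\wedge\varphi(a_i,c_n)\wedge(c_i\perp d_n)\qquad\text{for all }i<n.
\end{equation}
At stage $n$, write $D=d_{<n}$.

\emph{Choice of $a_n$.} Since $D$ begins a Morley sequence in $q$, some $a_n\models t$ satisfies $\varphi(x,d_i)$ for all $i<n$.

\emph{Choice of $c_n$.} Let $c_n\models p_0|_{Ma_{<n}c_{<n}D}$, and write $C=c_{\leq n}$. Invariance of $p_0$ gives $\models\varphi(a_i,c_n)$ for $i<n$. Lemma \ref{basic}(2) gives $C\indF D$.

\emph{Choice of $d_n$.} Let $e\models p_1|_{MCD}$, so that $c_i\perp e$ for all $i\leq n$. By symmetry, Lemma \ref{basic}(2), and symmetry again,
\[
D\indF C,\qquad De\indF C,\qquad C\indF De.
\]
Choose $s\in\F$ that extends $\tp(De/M)$ and restricts to $q$ on the variables of $e$. By Lemma \ref{least}(1) and Fact \ref{indisc}, there is an $MC$-indiscernible Morley sequence $(D_je_j)_{j<\omega}$ in $s$ over $M$ with $D_0e_0=De$. Put $d_n=e_1$. Then $d_n\models q|_{MD}$, and $c_i\perp d_n$ because $d_n\equiv_{MC}e$. The chain condition gives $C\indF Dd_n$. This completes the induction.

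Now define
\[
R(xyz,x'y'z')\ :=\ \varphi(x',z)\wedge\varphi(x,y')\wedge(y\perp z').
\]
By \eqref{pattern}, the triples $a_nc_nd_n$ form an infinite $R$-chain. If triples $x_ly_lz_l$, for $l=0,1,2$, formed a $3$-cycle, its three edges would give $\varphi(x_1,z_0)$, $\varphi(x_1,y_2)$ and $y_2\perp z_0$. This is impossible, so $R$ witnesses $\SOP_3$.
\end{proof}

\begin{theorem}\label{tp2}
Suppose there is a least family over every model. Then $T$ is simple or $\TP_2$.
\end{theorem}

\begin{proof}
Let $\varphi$, $k$ and $(b_\eta)$ witness that $T$ is not simple. By compactness, index the tree by $\kappa^{<\omega}$. Start with the root $\eta_0$ and any $N_0$. Choose a child $\eta_{i+1}$ of $\eta_i$ such that $u_i=b_{\eta_{i+1}}$ has the same type over $N_i$ as infinitely many of its siblings, and take $N_{i+1}\supseteq N_iu_i$.

Put $M=\bigcup_iN_i$, $p=\lim u_i$ and $r=p|_M$. Some $a$ realizes every $\varphi(x,u_i)$, so $\varphi(a,y)\in p$ and $\varphi$ is consistent along $p$. Each formula of $r$ is satisfied by infinitely many children of a single node. By compactness, there are arbitrarily long sequences $J$ of realizations of $r$ on which $\varphi$ is $k$-inconsistent.

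Take $J$ longer than the number of $M$-invariant extensions of $r$, and extend $\tp(J/M)$ to a member $s$ of a least family. Passing to a subsequence, we may assume that $J$ has length $\omega$ and that all coordinates of $s$ give the same least type $q$. Use the terms of a Morley sequence in $s$ as the rows of an array. Then $\varphi$ is $k$-inconsistent on each row. Each path is a Morley sequence in $q$, and $\varphi$ is consistent along $q$ because it is consistent along $p$. So $T$ has $\TP_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The equivalence is Theorem \ref{equiv}. When its conditions hold, every $\mathcal S_M$ is a least family. By Lemma \ref{least}(1), $\indS$ is then Conant-independence, which is therefore symmetric. Theorems \ref{sop3} and \ref{tp2} apply.
\end{proof}

By Example \ref{families}(2), we also recover \cite[Theorems 3.24 and 3.25]{Mu}.

\begin{corollary}
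A theory with the strong witnessing property is simple or $\TP_2$. If in addition Conant-independence is symmetric, it is $\NSOP_1$ or $\SOP_3$.
\end{corollary}

\section{Symmetric Conant-independence and $\NSOP_4$}

The five-point configuration below, and the way it yields a cycle, are those of \cite[Theorem 6.2]{Mu}. We only replace the Skolem hull by Fact \ref{limits}.

\begin{theorem}
If Conant-independence is symmetric, then $T$ is $\NSOP_4$.
\end{theorem}

\begin{proof}
Let $R$ have an infinite chain; we find a $4$-cycle. By compactness, we may assume the chain is densely ordered, with more than $2^{|T|}$ points in each open interval. Inductively choose points
\[
u_0<u_1<\cdots<v_1<v_0
\]
of the chain and models $N_i$ of size at most $|T|$, with $u_i\equiv_{N_i}v_i$ and $N_{i+1}\supseteq N_iu_iv_i$. Let $M=\bigcup_iN_i$ and $s(y,y')=\lim(u_i,v_i)$. Both coordinates of the coheir $s$ restrict to the same $r\in S(M)$. Every $c\models r$ satisfies $R(u_i,c)\wedge R(c,v_i)$ for all $i$, so $R(y,c)\wedge R(c,y')\in s$.

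Choose $a_2\models r$, then $bb'\models s|_{Ma_2}$, then $a_1a_3\models s|_{Ma_2bb'}$. The pair $bb'$ satisfies
\[
\theta(yy',\bar a)\ :=\ R(a_1,y)\wedge R(y,a_2)\wedge R(a_2,y')\wedge R(y',a_3).
\]
Let $\F$ be the family of coheirs over $M$. A Morley sequence in $s$ over $Ma_2$ shows that $a_2\indF bb'$. By Lemma \ref{basic}(2) and (3), $\bar a$ is Conant-independent from $bb'$ over $M$. By symmetry, $\theta(yy',\bar a)$ does not Conant-divide over $M$.

So there is an invariant Morley sequence over $M$ beginning $\bar a,\bar a'$, and there are $e,e'$ satisfying both $\theta(yy',\bar a)$ and $\theta(yy',\bar a')$. In particular,
\[
\models R(a_1,e)\wedge R(e,a_2')\wedge R(a_2',e')\wedge R(e',a_3).
\]
Since $a_1\equiv_Ma_3$, invariance gives $a_1\equiv_{Ma_2'}a_3$. Hence some $e''$ satisfies $R(a_3,e'')\wedge R(e'',a_2')$, and $a_3,e'',a_2',e'$ is a $4$-cycle.
\end{proof}

\end{document}
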